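\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ta}{{\bar a}}
\newcommand{\tc}{{\bar c}}
\newcommand{\tx}{{\bar x}}
\newcommand{\clone}{\mathfrak}
\newcommand{\class}{\mathcal}
\newcommand{\injto}{\hookrightarrow}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
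\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Automatic homeomorphicity without gates]{Automatic homeomorphicity without gates\\[2mm]
{\scriptsize Boolean Powers and Polymorphism Clones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A clone on a countable set has automatic homeomorphicity if all its isomorphisms onto closed clones on countable sets are homeomorphisms for pointwise convergence. Ch.~Pech and M.~Pech proved results of this kind for the polymorphism clones of certain free homogeneous structures and of the generic poset. We give one short, elementary proof of all these results. Continuity is obtained by a counting argument in a Boolean power of the structure, and openness from a single inequation. Their hypotheses on constants, on $\omega$-categoricity and on the automorphism group turn out to be unnecessary, and each of the clones has only one second countable Hausdorff clone topology.
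\end{abstract}
\maketitle

\section{Introduction}

The polymorphisms of a relational structure $\bU$ are the homomorphisms from its finite powers to $\bU$. They form a clone $\Pol(\bU)$, which is an algebraic object under composition and a topological space under pointwise convergence. For $\omega$-categorical $\bU$, the algebra and the topology together determine $\bU$ up to primitive positive bi-interpretability \cite{BP}. This led Bodirsky, Pinsker and Pongr\'acz \cite{BPP} to ask when the algebra already determines the topology, and to introduce the notion of automatic homeomorphicity.

Ch.~Pech and M.~Pech \cite[Section 6]{PP} obtained four results on this question. In the first two, $\bU$ is a countable homogeneous structure whose age has the free amalgamation property, has the homo-amalgamation property (HAP), and is closed under finite products.
\begin{enumerate}[label=(\Alph*)]
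\item\label{resA} If all constant functions are polymorphisms of $\bU$, then $\Pol(\bU)$ has automatic homeomorphicity.
\item\label{resB} If $\bU$ is $\omega$-categorical, $\Aut(\bU)$ is transitive, and the monoid $\overline{\Aut(\bU)}$ has automatic homeomorphicity with respect to a class $\class{K}$, then so does $\Pol(\bU)$.
\item\label{resC} For the generic poset with its reflexive order, $\Pol(\mathbb{P},\le)$ has automatic homeomorphicity.
\item\label{resD} For the strict order, $\Pol(\mathbb{P},<)$ has automatic homeomorphicity with respect to countable $\omega$-categorical structures.
\end{enumerate}
The purpose of this paper is a simple common proof of \ref{resA}--\ref{resD}. It also gives more:
\begin{enumerate}
\item the additional hypotheses in \ref{resA} and \ref{resB}, and the restriction to $\omega$-categorical structures in \ref{resD}, can all be deleted;
\item every homomorphism from one of these clones to a clone on a countable set is continuous, and every injective one is a topological embedding;
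\item on each of these clones, pointwise convergence is the only second countable Hausdorff clone topology.
\end{enumerate}
The proof is self-contained. The universal homogeneous polymorphisms, which are the main tool of \cite{PP}, play no part in it, and we do not revisit their theory.

Our techniques have the following origins. Boolean powers go back to Foster \cite{Fos}. Setting the uncountably many branches of a binary tree against a countability assumption is familiar from work on the small index property \cite{HHLS,KR}, and a related count with almost disjoint sets is used for set functors in \cite{AMSW}. Retracts of homogeneous structures were characterized in \cite{Dol,Kub,PPuniv}, and \cite{PP} already uses that finite powers of $\bU$ are retracts of $\bU$. The retraction that we need belongs to this circle of results, but we construct it directly. Finally, our openness argument adapts to clones the use of the Zariski topology, and of pairs of maps that differ at a single point, in \cite[Lemma 5.3]{EJMMMP} and \cite{EJMPP}. The main simplification is Proposition~\ref{upper}, which gets continuity from one retraction onto a Boolean power. We have not seen this argument elsewhere.

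\section{Preliminaries}

\subsection{Clones and their topologies}
For a set $U$, let $\clone{O}_U$ consist of all functions $U^k\to U$ with $k\ge1$. A \emph{clone} on $U$ is a subset $\clone{C}$ of $\clone{O}_U$ that contains the projections $e^k_i$ and is closed under the compositions
\[
f\circ\langle g_1,\dots,g_n\rangle\colon\ \tx\mapsto f(g_1(\tx),\dots,g_n(\tx)).
\]
Its $k$-ary part is written $\clone{C}^{(k)}$. A \emph{clone homomorphism} is a map between clones that preserves arities, projections and compositions.

A \emph{clone topology} on $\clone{C}$ is a topology in which each $\clone{C}^{(k)}$ is open and all compositions are continuous. No separation axiom is assumed. An example is the \emph{canonical topology}, that of pointwise convergence, which has the subbasis
\[
\{f\in\clone{C}^{(k)}\mid f(\ta)=b\}\qquad(k\ge1,\ \ta\in U^k,\ b\in U).
\]
It is Hausdorff, and it is second countable when $U$ is countable.

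\subsection{Relational structures}
All structures are relational, and the signature may be infinite. We write $A$ for the carrier of $\bA$, and $\bA\le\bB$ if $\bA$ is an induced substructure of $\bB$. Arrows $\to$ between structures denote homomorphisms, and arrows $\injto$ denote embeddings. Relations on direct products are defined coordinatewise. The homomorphisms $\bU^k\to\bU$ form the $k$-ary part $\Pol^{(k)}(\bU)$ of the clone $\Pol(\bU)$, and $\End(\bU)=\Pol^{(1)}(\bU)$. We call $\bW$ a \emph{retract} of $\bU$ if there are $j\colon\bW\to\bU$ and $r\colon\bU\to\bW$ such that $r\circ j$ is the identity.

\subsection{Homogeneous structures}
The class $\Age(\bU)$ consists of the finite structures, including the empty one, that embed into $\bU$. A structure is \emph{younger} than $\bU$ if its age is contained in $\Age(\bU)$. A countable structure $\bU$ is \emph{homogeneous} if each of its finite partial isomorphisms is the restriction of an automorphism. In that case:
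\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} for $\bB\in\Age(\bU)$ and embeddings $f\colon\bA\injto\bU$, $g\colon\bA\injto\bB$, there is $i\colon\bB\injto\bU$ with $i\circ g=f$;
\item\label{H2} every countable structure younger than $\bU$ embeds into $\bU$.
\end{enumerate}
For \ref{H1}, embed $\bB$ arbitrarily and correct by an automorphism. For \ref{H2}, apply \ref{H1} one point at a time.

We consider the following properties of an age $\class{C}$.
\begin{itemize}
\item It is \emph{closed under finite products} if $\bA\times\bB\in\class{C}$ whenever $\bA,\bB\in\class{C}$. If this holds for $\Age(\bU)$, then a product of two structures younger than $\bU$ is younger than $\bU$, since each of its finite subsets lies in a product of finite substructures.
\item It has the \emph{HAP} if for all $\bA,\bB,\bC\in\class{C}$ with $\bA\le\bC$ and all $f\colon\bA\to\bB$, there is $\bD\in\class{C}$ with $\bB\le\bD$ such that $f$ extends to a homomorphism $\bC\to\bD$.
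\item It has the \emph{free amalgamation property} if, whenever $\bB_1,\bB_2\in\class{C}$ induce the same structure on $B_1\cap B_2$, their \emph{amalgamated free sum} lies in $\class{C}$. This is the structure on $B_1\cup B_2$ with the relations $\varrho^{\bB_1}\cup\varrho^{\bB_2}$.
\end{itemize}

\section{Automatic homeomorphicity}

\begin{definition}[\cite{BPP}]
Let $\class{K}$ be a class of countable structures. The clone $\Pol(\bU)$ has \emph{automatic homeomorphicity with respect to $\class{K}$} if all clone isomorphisms $\Pol(\bU)\to\Pol(\mathbf{V})$ with $\mathbf{V}\in\class{K}$ are homeomorphisms. If $\class{K}$ is not mentioned, it is the class of all countable structures.
\end{definition}

The earlier proofs start from the automorphism group. In \cite{BPP,PP}, continuity is carried from $\Aut(\bU)$ to its closure, and from there to the clone by means of a gate covering. In \cite{PP} the gates are obtained as Fra\"\i ss\'e limits in comma categories. Openness in \ref{resB} and \ref{resD} rests on the topological Birkhoff theorem, and \ref{resD} also needs Rubin's reconstruction theorem and the simplicity of $\Aut(\mathbb{P},<)$.

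The closest later work is that of Elliott, Jonu\v{s}as, Mitchell, P\'eresse and Pinsker \cite{EJMPP}, which builds on \cite{EJMMMP}. For a number of $\omega$-categorical structures, including both generic posets, they show that $\End(\bU)$ has a unique Polish semigroup topology, and they pass from monoids to clones in a further step. Their lower bound for the topology is the Zariski topology. Their upper bound is lifted from the Polish group $\Aut(\bU)$ by a factorization property, called property~$\mathbf{X}$, and their results on automatic continuity use the corresponding theorems for groups. See \cite{MP} for a survey.

We also bound the topology from both sides, but we work in the clone throughout and need no theorem about groups. Our strategy is to show that
\begin{enumerate}
\item every second countable clone topology is contained in the canonical one (this gives continuity);
\item every Hausdorff clone topology contains the canonical one (this gives openness).
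\end{enumerate}

\subsection{About continuity}
\begin{construction}
Let $\bU$ be a countable structure, and let $2^\omega$ be the set of infinite binary sequences. For $n<\omega$, let $W_n$ consist of the functions $2^\omega\to U$ whose value at $y$ depends only on $y_0,\dots,y_{n-1}$. The \emph{Boolean power} $\bW$ of $\bU$ is the substructure of the direct power $\bU^{2^\omega}$ induced on $\bigcup_n W_n$. It is the union of the chain $\bW_0\le\bW_1\le\cdots$, where $\bW_n\cong\bU^{2^n}$. In particular, $\bW$ is countable.
\end{construction}

\begin{proposition}\label{upper}
Let $\bU$ be a countable structure whose Boolean power $\bW$ is a retract of $\bU$. Then every second countable clone topology $\tau$ on $\Pol(\bU)$ is contained in the canonical topology.
\end{proposition}
\begin{proof}
Suppose that $O\in\tau$ is not canonically open. Then for some $k$ there are $k$-ary polymorphisms $f_n\notin O$ $(n<\omega)$ that converge pointwise to some $f_\omega\in O$. For $x,y\in2^\omega$, let $\Delta(x,y)$ be the least $n$ with $x_n\ne y_n$, where $\Delta(x,x):=\omega$. For $x\in 2^\omega$ and $\ta\in U^k$ define
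\[
h_x(\ta)\colon 2^\omega\to U,\qquad y\mapsto f_{\Delta(x,y)}(\ta).
\]
Given $\ta$, there is $N$ such that $f_n(\ta)=f_\omega(\ta)$ for all $n\ge N$. Since $\min\{\Delta(x,y),N\}$ is determined by $x$ and $y_0,\dots,y_{N-1}$, we have $h_x(\ta)\in W_N$. Thus $h_x$ maps $U^k$ to $W$. It is a homomorphism, because each of its coordinates $f_{\Delta(x,y)}$ is one.

Take $j\colon\bW\to\bU$ and $r\colon\bU\to\bW$ such that $r\circ j$ is the identity, and let $\pi_y\colon\bW\to\bU$ be evaluation at $y$. Put
\[
p_x:=j\circ h_x\in\Pol^{(k)}(\bU),\qquad u_y:=\pi_y\circ r\in\End(\bU).
\]
Then $u_y\circ p_x=\pi_y\circ h_x=f_{\Delta(x,y)}$. Therefore the $\tau$-open set
\[
O_y:=\{p\in\Pol^{(k)}(\bU)\mid u_y\circ p\in O\}
\]
contains $p_x$ if and only if $x=y$. Fix a countable basis of $\tau$, and for each $y$ choose a basic set $N_y$ with $p_y\in N_y\subseteq O_y$. The sets $N_y$ $(y\in2^\omega)$ are pairwise distinct, which is a contradiction.
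\end{proof}

\subsection{About openness}
\begin{definition}
A structure $\bU$ \emph{has point tests} if for all $n\ge1$ and $\tc\in U^n$ there are $q,q'\in\Pol^{(n)}(\bU)$ that differ at $\tc$ and nowhere else.
\end{definition}

\begin{proposition}\label{lower}
If $\bU$ has point tests, then every Hausdorff clone topology $\tau$ on $\Pol(\bU)$ contains the canonical topology.
\end{proposition}
\begin{proof}
Given $\ta\in U^k$ and $b\in U$, take $q,q'\in\Pol^{(k+1)}(\bU)$ that differ exactly at $(\ta,b)$. For $f\in\Pol^{(k)}(\bU)$, the functions $q$ and $q'$ differ somewhere on the graph of $f$ if and only if this graph contains $(\ta,b)$. That is,
\[
f(\ta)=b\iff q\circ\langle e^k_1,\dots,e^k_k,f\rangle\ne q'\circ\langle e^k_1,\dots,e^k_k,f\rangle.
\]
Both sides of the inequation are $\tau$-continuous functions of $f$. As $\tau$ is Hausdorff, the set where they differ is $\tau$-open. So $\tau$ contains a subbasis of the canonical topology.
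\end{proof}

\section{Existence of retractions and of point tests}

\subsection{Retractions onto the Boolean power}
\begin{proposition}\label{retract}
Let $\bU$ be a countable homogeneous structure whose age has the HAP and is closed under finite products. Then its Boolean power $\bW$ is a retract of $\bU$.
\end{proposition}
The proof is a back-and-forth construction, one direction of which is provided by the HAP:

\begin{lemma}\label{extend}
Under these assumptions, if $\bA\le\bC\in\Age(\bU)$, then every homomorphism $\bA\to\bW$ extends to a homomorphism $\bC\to\bW$.
\end{lemma}
\begin{proof}
The image lies in some $\bW_n\cong\bU^{2^n}$. Working coordinatewise, it suffices to extend a homomorphism $f\colon\bA\to\bU$ to a homomorphism $\bC\to\bU$. Let $\bB\le\bU$ be induced on $f(A)$. The HAP extends $f$ to a homomorphism $\bC\to\bD$, where $\bB\le\bD\in\Age(\bU)$. Compose it with an embedding $\bD\injto\bU$ that fixes $B$ pointwise, which exists by \ref{H1}.
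\end{proof}

\begin{proof}[Proof of Proposition~\ref{retract}]
By closure under products, every $\bW_n$ is younger than $\bU$. Hence so are $\bW$ and $\bU\times\bW$.

An \emph{approximation} consists of finite substructures $\bF\le\bW$ and $\bA\le\bU$, an embedding $j\colon\bF\injto\bA$, and a homomorphism $r\colon\bA\to\bW$, such that $r(j(w))=w$ for all $w\in F$. We show that any approximation can be extended so that $A$ contains a given point of $U$, and also so that $F$ contains a given point of $W$. Since $U$ and $W$ are countable, there is then a chain of approximations that starts with the empty one and exhausts both sets. Its union is the required pair of maps.

To add a point to $A$, keep $j$ and extend $r$ by Lemma~\ref{extend}.

To add a point to $F$, let $\bF'\le\bW$ be the enlarged structure. By \ref{H1}, $j$ extends to some $e\colon\bF'\injto\bU$. Consider the maps
\[
\alpha\colon\bA\to\bU\times\bW,\quad a\mapsto(a,r(a)),\qquad\qquad
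\beta\colon\bF'\to\bU\times\bW,\quad w\mapsto(e(w),w).
\]
Both are embeddings, because in each case the first coordinate is an embedding and the second is a homomorphism. Moreover, $\alpha\circ j=\beta\restr_F$. The substructure $\bD$ of $\bU\times\bW$ on $\alpha(A)\cup\beta(F')$ lies in $\Age(\bU)$. So \ref{H1} gives $i\colon\bD\injto\bU$ with $i(\alpha(a))=a$ for all $a\in A$. Let $\pi\colon\bD\to\bW$ be the second projection, and put
\[
\bA':=i(\bD),\qquad j':=i\circ\beta\colon\bF'\injto\bA',\qquad r':=\pi\circ i^{-1}\colon\bA'\to\bW.
\]
Then $\bA\le\bA'$, $\;j'\restr_F=i\circ\alpha\circ j=j$, and $r'\restr_A=\pi\circ\alpha=r$. Finally, $r'(j'(w))=\pi(\beta(w))=w$ for all $w\in F'$. So this is an approximation extending the given one.
\end{proof}

\subsection{Point tests from twins}
\begin{construction}
Let $\bX$ be a structure, let $c\in X$, and let $c'$ be a new element, the \emph{twin} of $c$. Let $\iota\colon X\to X\cup\{c'\}$ be the inclusion, and let $\iota'$ agree with $\iota$ except that $\iota'(c)=c'$. We write $\bX[c]$ for the structure on $X\cup\{c'\}$ with the relations $\iota(\varrho^\bX)\cup\iota'(\varrho^\bX)$. Thus $\iota$ and $\iota'$ are homomorphisms $\bX\to\bX[c]$ that differ exactly at $c$.
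\end{construction}

\begin{definition}
An age $\class{C}$ is \emph{closed under twins} if $\bA[c]\in\class{C}$ for all $\bA\in\class{C}$ and $c\in A$.
\end{definition}

\begin{proposition}\label{tests}
A countable homogeneous structure $\bU$ whose age is closed under finite products and under twins has point tests.
\end{proposition}
\begin{proof}
Let $\bX:=\bU^n$ and $c\in X$. Then $\bX$ is younger than $\bU$. So is $\bX[c]$, since each of its finite subsets lies in a substructure $\bA[c]$ with $\bA\le\bX$ finite and $c\in A$. By \ref{H2} there is $i\colon\bX[c]\injto\bU$. Take $q:=i\circ\iota$ and $q':=i\circ\iota'$.
\end{proof}

\section{Structures to which the criteria apply}

\subsection{Free homogeneous structures}
\begin{lemma}\label{free}
Every age with the free amalgamation property is closed under twins.
\end{lemma}
\begin{proof}
The structure $\bA[c]$ is the amalgamated free sum of two copies of $\bA$ that meet in $A\setminus\{c\}$.
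\end{proof}

\subsection{The generic poset}
The structures $(\mathbb{P},\le)$ and $(\mathbb{P},<)$ are the countable homogeneous structures whose ages consist of all finite reflexive, respectively strict, partial orders.

\begin{lemma}\label{poset}
Both ages are closed under finite products and under twins, and both have the HAP.
\end{lemma}
\begin{proof}
Reflexivity, irreflexivity, antisymmetry and transitivity all pass to products. If $\bA$ is a poset of either kind, then $\bA[c]$ is the poset obtained by replacing $c$ with a two-element antichain.

For the HAP, let $\bA\le\bC$ and $f\colon\bA\to\bB$. By induction on $|C\setminus A|$ we may assume that $C\setminus A=\{c\}$. Put
\[
L:=\{f(a)\mid a\in A,\ a<c\},\qquad R:=\{f(a)\mid a\in A,\ c<a\}.
\]
Then $x\le y$ for all $x\in L$ and $y\in R$. If $L$ and $R$ have a common element, which is possible only in the reflexive case, map $c$ to it and take $\bD:=\bB$. Otherwise, each element of the down-set of $\bB$ generated by $L$ is strictly below each element of the up-set generated by $R$. So we obtain a poset $\bD\ge\bB$ by adding a new point that is above this down-set, below this up-set, and incomparable with the rest of $B$. Map $c$ to the new point.
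\end{proof}

\section{Clones with automatic homeomorphicity}

\begin{theorem}\label{main}
Let $\bU$ be a countable homogeneous relational structure whose age
\begin{enumerate}
\item is closed under finite products,
\item has the HAP,
\item is closed under twins.
\end{enumerate}
Then the canonical topology is the only second countable Hausdorff clone topology on $\Pol(\bU)$. For every countable set $V$, every clone homomorphism $\xi\colon\Pol(\bU)\to\clone{O}_V$ is continuous, and if $\xi$ is injective, then it is a homeomorphism onto its image. In particular, $\Pol(\bU)$ has automatic homeomorphicity.
\end{theorem}
\begin{proof}
By Propositions~\ref{retract} and~\ref{tests}, both Proposition~\ref{upper} and Proposition~\ref{lower} apply to $\bU$. This proves the first assertion.

Given $\xi$, let $\tau$ consist of the preimages under $\xi$ of the canonically open subsets of $\clone{O}_V$. This is a clone topology because $\xi$ preserves arities and compositions, and it is second countable because $V$ is countable. By Proposition~\ref{upper} it is contained in the canonical topology, so $\xi$ is continuous. If $\xi$ is injective, then $\tau$ is also Hausdorff, and hence equal to the canonical topology. This says that $\xi$ is a homeomorphism onto its image.
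\end{proof}

\begin{corollary}\label{corfree}
Let $\bU$ be a countable homogeneous relational structure whose age has the free amalgamation property and the HAP, and is closed under finite products. Then $\Pol(\bU)$ has automatic homeomorphicity.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{free}.
\end{proof}

\begin{corollary}\label{corposet}
The clones $\Pol(\mathbb{P},\le)$ and $\Pol(\mathbb{P},<)$ have automatic homeomorphicity.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{poset}.
\end{proof}

Corollary~\ref{corfree} contains \ref{resA} and \ref{resB}, and Corollary~\ref{corposet} contains \ref{resC} and \ref{resD}.

\begin{remark}
Continuity did not require twins, and for $k=1$ the proof of Proposition~\ref{upper} takes place in $\End(\bU)$. So under conditions (1) and (2) of Theorem~\ref{main} alone, every homomorphism from $\End(\bU)$ to a second countable topological semigroup is continuous. For the generic poset this is listed as unknown in \cite[Figure 1]{BE}. Since then, a preprint of Lupini \cite{Lup}, which we know only through \cite{XY}, has treated the small index property and automatic continuity of the group $\Aut(\mathbb{P},<)$. Together with \cite{EJMPP} it offers another route to that case, for which we therefore claim no priority.
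\end{remark}

\begin{thebibliography}{99}

\bibitem{AMSW} J.~Ad\'amek, S.~Milius, L.~Sousa, and T.~Wi{\ss}mann, \emph{On finitary functors}, Theory Appl. Categ. \textbf{34} (2019).

\bibitem{BE} S.~Bardyla and L.~Elliott, \emph{Polish topologies on endomorphism monoids of linear orders}, arXiv:2605.26906 (2026).

\bibitem{BP} M.~Bodirsky and M.~Pinsker, \emph{Topological Birkhoff}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2527--2549.

\bibitem{BPP} M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz, \emph{Reconstructing the topology of clones}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3707--3740.

\bibitem{Dol} I.~Dolinka, \emph{A characterization of retracts in certain Fra\"\i ss\'e limits}, Math. Log. Q. \textbf{58} (2012), 46--54.

\bibitem{EJMMMP} L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne, and Y.~P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1912.07029.

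\bibitem{EJMPP} L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse, and M.~Pinsker, \emph{Polish topologies on endomorphism monoids of relational structures}, Adv. Math. \textbf{431} (2023), 109214.

\bibitem{Fos} A.~L. Foster, \emph{Generalized ``Boolean'' theory of universal algebras.~I}, Math. Z. \textbf{58} (1953), 306--336.

\bibitem{HHLS} W.~Hodges, I.~Hodkinson, D.~Lascar, and S.~Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) \textbf{48} (1993), 204--218.

\bibitem{KR} A.~S. Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) \textbf{94} (2007), 302--350.

\bibitem{Kub} W.~Kubi\'s, \emph{Injective objects and retracts of Fra\"\i ss\'e limits}, Forum Math. \textbf{27} (2015); arXiv:1107.4620.

\bibitem{Lup} M.~Lupini, \emph{Small index, automatic continuity, and strong boundedness for the random poset}, preprint (2026), doi:10.5281/zenodo.23916046.

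\bibitem{MP} P.~Marimon and M.~Pinsker, \emph{A guide to topological reconstruction on endomorphism monoids and polymorphism clones}, arXiv:2512.01086 (2025).

\bibitem{PPuniv} Ch.~Pech and M.~Pech, \emph{Universal homomorphisms, universal structures, and the polymorphism clones of homogeneous structures}, arXiv:1302.5692 (2013).

\bibitem{PP} Ch.~Pech and M.~Pech, \emph{Polymorphism clones of homogeneous structures (Universal homogeneous polymorphisms and automatic homeomorphicity)}, arXiv:1502.07769.

\bibitem{XY} G.~Xue and J.~Yang, \emph{Stabilizer products and transitive subgroups of the random poset}, arXiv:2612.13409 (2026).

\end{thebibliography}
\end{document}
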